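\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\andand}{\quad\text{and}\quad}
\DeclareMathOperator{\sgn}{sgn}

\title{Decay Bounds for Linear Parabolic Equations\\ via Fourier Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the lower bounds of Kukavica and Xu for the
$L^2$-norm of energy solutions of $\partial_tu-\Delta u=vu$ on $\R^n$,
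$n\geq3$. The bounds are exponential in time if $v$ is small in
$L^\infty_tL^{n/2}_x$ and Gaussian if $v\in L^\infty_tL^p_x$ with $p>n/2$.
The proof stays in the original variables. It needs only a Carleman estimate
with the weight $e^{\tau t}$, which we derive from Tomas's restriction
theorem. The Gaussian rate follows by applying this estimate once, with the
tangent line of a quadratic weight at a maximum point. We also shorten the
proof of sharpness, by writing down a solution with Gaussian decay in closed
form.
\end{abstract}

\noindent\emph{Keywords:} Heat equation, lower bounds, critical potentials,
Carleman estimates, Fourier restriction.

\section{Introduction}\label{sec1}
Let $n\geq3$, and consider the equation
\begin{equation}\label{heat}
  \partial_tu-\Delta u=v(t,x)u
  \qquad\text{on }(T_0,T_*)\times\R^n,
\end{equation}
with a complex potential $v\in L^\infty_tL^p_x$, where $p\geq n/2$. By an
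\emph{energy solution} we mean a distributional solution
\[
  u\in C([T_0,T_*];L^2(\R^n))\cap L^2((T_0,T_*);H^1(\R^n)),
\]
and a solution is \emph{global} if it has this property for every $T_*>T_0$.
Kukavica and Xu~\cite{KX} recently determined how fast such solutions can
decay. For a global solution with $u(T_0)\neq0$ and for $t\geq T_0+1$, they
proved that
\[
  \|u(t)\|_{L^2_x}\geq
  \begin{cases}
    ce^{-Ct}&\text{if $p=n/2$ and $v$ is small},\\
    ce^{-Ct^2}&\text{if $n/2<p\leq\infty$}.
  \end{cases}
\]
Both bounds come from inequalities relating the norms at three times, which
are stated below as Theorems~\ref{T1} and~\ref{T2}. The purpose of this paper
is to prove these inequalities, in full, by a simpler method.

Lower bounds for abstract evolution equations were developed by
Lax~\cite{Lax}, Cohen and Lees~\cite{CL}, and Agmon and Nirenberg~\cite{AN}.
The Hilbert space theory covers bounded potentials, but it measures $vu$ in
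$L^2_x$, whereas a critical potential only places $vu$ in $L^{2n/(n+2)}_x$.
For elliptic equations, sources in this space are handled by the uniform
Sobolev inequalities of Kenig, Ruiz, and Sogge~\cite{KRS}. Parabolic Carleman
estimates at the critical exponent are due to Escauriaza and Vega~\cite{EV}
and to Koch and Tataru~\cite{KT}, and they rest on spectral bounds for the
Hermite operator. Qualitative backward uniqueness for $p>n/2$ was obtained by
Kukavica~\cite{K}.

The proof in~\cite{KX} starts from the endpoint Hermite parametrix
of~\cite[Proposition~5.1]{KT}. It patches such parametrices into an estimate
with a convex weight by means of a coercivity and duality argument, passes
from similarity variables to physical ones, and averages over the spatial
center. The solution is then extended past the final time and cut off. The
sequel~\cite{KX2} on equations with drift relies on the same estimate, and we
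know of no other proof.

Two observations let us omit all of these steps. The first concerns the
operator $\partial_t-\Delta-1$. Its bounded Green function $K(t)$ is an
explicit average of the spectral density $E_\lambda$ of $-\Delta$, namely
\[
  K(t)=\frac1t\int_0^\infty e^{-\rho}E_{1+\rho/t}\dd\rho .
\]
The bound of size $1/|t|$ that results from this formula just fails to be
integrable. However, for $|t|>1$, the kernel equals $E_1/t$ up to an
integrable error, and convolution with $E_1/t$ is a Hilbert transform in time
acting on functions on the unit sphere. The range $|t|\leq1$ is handled by the
Sobolev inequality. After scaling, this gives a critical Carleman estimate
with the weight $e^{\tau t}$, including boundary terms at both ends of the time
interval (Proposition~\ref{P1}).

The second observation is that no Carleman estimate with a convex weight is
needed. Given a convex quadratic $\phi$, we take a time $t_*$ at which
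$e^{\phi(t)}\|u(t)\|_{L^2_x}$ is maximal, and we replace $\phi$ by its tangent
line at~$t_*$. The weighted norm is then dominated by a Gaussian centered
at~$t_*$, and the small integral of this Gaussian absorbs the bounded part of
the potential. The critical and subcritical bounds thus follow from a single
computation.

Besides the Sobolev, Young, and Hilbert inequalities and the theorems of
Plancherel and Riesz--Thorin, the only result we quote is the non-endpoint
restriction theorem of Tomas~\cite{Tomas}. Several of the devices have earlier
sources. Solving forward in time on one part of the spectrum and backward on
the other is the classical construction for exponential
dichotomies~\cite{Coppel}, and it also underlies the parametrix in~\cite{KT}.
The H\"older continuity of $E_\lambda$ is known, see for
instance~\cite[Appendix~A]{CM}; we include a proof. The choice of a linear
weight that concentrates the solution is in the spirit of Wolff~\cite{Wolff}.
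The splitting of the potential and the choice of the slope from the two
earlier norms follow~\cite{KX}.

Finally, \cite{KX} shows that the rate $e^{-ct^2}$ is attained on $\R^3$, by
localizing an example of Meshkov~\cite{Meshkov} on the three-dimensional torus.
Section~\ref{sec5}, which the proof of the lower bounds does not use, gives a
shorter construction. It keeps Meshkov's idea of switching between Fourier
modes with a phase correction, as well as the idea from~\cite{KX} of flattening
the envelope at the zeros. The gain comes from working on the line, where the
frequencies $\pm\sqrt j$ are available and one formula describes the whole
solution.

\section{Main Result}\label{sec2}
All functions may take complex values, and $\log_+r=\max\{\log r,0\}$. Unless
stated otherwise, constants depend only on~$n$. The next two statements are
Theorems~2.1 and~2.2 of~\cite{KX}. They hold with the same constant
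$\epsilon=\epsilon(n)\in(0,1)$, which is fixed in Section~\ref{sec41}.

\begin{Theorem}[Subcritical potentials]\label{T1}
Let $n\geq3$ and $n/2<p\leq\infty$. Let $u$ be an energy solution
of~\eqref{heat}, where $M=\|v\|_{L^\infty_tL^p_x}<\infty$, and put
\[
  R=\epsilon^{-\frac n{2p-n}}M^{\frac{2p}{2p-n}}\quad\text{if }p<\infty,
  \qquad R=M\quad\text{if }p=\infty .
\]
If $T_0\leq t_1<t_2<t_3\leq T_*$ and $u(t_1),u(t_2)\neq0$, then
\[
  \|u(t_3)\|_{L^2_x}\geq\|u(t_2)\|_{L^2_x}
  \exp\left(-C\left(R^2(t_3-t_1)^2+\frac{t_3-t_1}{t_2-t_1}
  \left(1+\log_+\frac{\|u(t_1)\|_{L^2_x}}{\|u(t_2)\|_{L^2_x}}\right)
  +1\right)\right).
\]
\end{Theorem}

\begin{Theorem}[Small critical potentials]\label{T2}
Let $n\geq3$, and let $u$ be an energy solution of~\eqref{heat}, where
$\|v\|_{L^\infty_tL^{n/2}_x}\leq\epsilon$. If $T_0\leq t_1<t_2<t_3\leq T_*$
and $u(t_1),u(t_2)\neq0$, then
\[
  \|u(t_3)\|_{L^2_x}\geq\|u(t_2)\|_{L^2_x}
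  \exp\left(-C\,\frac{t_3-t_1}{t_2-t_1}
  \left(1+\log\frac{\|u(t_1)\|_{L^2_x}}{\|u(t_2)\|_{L^2_x}}\right)\right).
\]
\end{Theorem}

\begin{Remark}
The proof gives slightly more. In both theorems, the total coefficient of the
logarithm may be taken to be $(t_3-t_2)/(t_2-t_1)$; see~\eqref{final}. Free
solutions with Fourier support in a thin shell of large radius show that this
coefficient cannot be lowered.
\end{Remark}

Taking $t_1=T_0$ and, by continuity, some $t_2\in(T_0,T_0+1)$ with
$u(t_2)\neq0$, we recover the large-time bounds.

\begin{Corollary}[Global solutions]\label{C1}
Let $u$ be a global energy solution with $u(T_0)\neq0$. For $t\geq T_0+1$, we
have $\|u(t)\|_{L^2_x}\geq ce^{-Ct^2}$ if $v\in L^\infty_tL^p_x$ with $p>n/2$,
and $\|u(t)\|_{L^2_x}\geq ce^{-Ct}$ if
$\|v\|_{L^\infty_tL^{n/2}_x}\leq\epsilon$. Here $c,C>0$ may depend on $u$,
$v$, $p$, and $T_0$, but not on~$t$.
\end{Corollary}

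\section{The Carleman estimate}\label{sec3}
Set
\[
  q=\frac{2n}{n-2},\qquad q'=\frac{2n}{n+2},\andand
  \|w\|_X=\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^2_tL^q_x}.
\]
We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$ and
$\langle f,g\rangle=\int f\overline g\dd x$, and $\|\cdot\|_{r\to r'}$ is the
operator norm from $L^r(\R^n)$ to $L^{r'}(\R^n)$.

\subsection{The spectral density}
Tomas's theorem~\cite{Tomas} states that, for Schwartz functions $f$ on $\R^n$,
\begin{equation}\label{tomas}
  \|\widehat f\|_{L^2(\Sph)}\leq C_r\|f\|_{L^r},
  \qquad 1\leq r<\frac{2(n+1)}{n+3}.
\end{equation}
Note that $q'$ lies in the interior of this range.

Let $c_n=\frac12(2\pi)^{-n}$ and
$J(\rho)=\int_{\Sph}e^{i\rho\omega_1}\dd\omega$. For $\lambda>0$, let
$E_\lambda$ be convolution with $c_n\lambda^{(n-2)/2}J(\sqrt\lambda\,|x|)$, and
let $E_\lambda=0$ for $\lambda\leq0$. For Schwartz functions $f$ and $g$, we
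have
\begin{equation}\label{density}
  \langle E_\lambda f,g\rangle=c_n\lambda^{\frac{n-2}2}\int_{\Sph}
  \widehat f(\sqrt\lambda\,\omega)\,
  \overline{\widehat g(\sqrt\lambda\,\omega)}\dd\omega,\qquad\lambda>0 .
\end{equation}
By Plancherel's theorem in polar coordinates, every bounded Borel function $m$
satisfies
\begin{equation}\label{calculus}
  \langle m(-\Delta)f,g\rangle
  =\int_\R m(\lambda)\langle E_\lambda f,g\rangle\dd\lambda .
\end{equation}

\begin{Lemma}[Boundedness and H\"older continuity]\label{L1}
There is $\delta\in(0,1)$ such that, for all $\lambda\in\R$,
\[
  \|E_\lambda\|_{q'\to q}\leq C\andand
  \|E_\lambda-E_1\|_{q'\to q}\leq C|\lambda-1|^\delta .
\]
\end{Lemma}

\begin{proof}
For $\lambda>0$ and $r$ as in~\eqref{tomas}, the formula~\eqref{density} and
scaling give
\begin{equation}\label{Er}
  \|E_\lambda\|_{r\to r'}\leq C_r\lambda^{\frac{n-2}2-\frac n{r'}} .
\end{equation}
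The exponent vanishes for $r=q'$, which proves the first bound. It therefore
suffices to prove the second one for $|\lambda-1|\leq1/2$. Since
$J(\rho)=|\mathbb S^{n-2}|\int_{-1}^1e^{i\rho s}(1-s^2)^{(n-3)/2}\dd s$, we have
\[
  \rho J'(\rho)=|\mathbb S^{n-2}|\int_{-1}^1
  s(1-s^2)^{\frac{n-3}2}\,\partial_s(e^{i\rho s})\dd s .
\]
The function $s(1-s^2)^{(n-3)/2}$ is absolutely continuous on $[-1,1]$ because
$n\geq3$, so an integration by parts shows that $\rho J'(\rho)$ is bounded. So
is $J$. Hence the kernel of $E_\lambda$ is Lipschitz in $\lambda\in[1/2,3/2]$,
uniformly in $x$, and
\[
  \|E_\lambda-E_1\|_{1\to\infty}\leq C|\lambda-1| .
\]
Fix $r>q'$ in the range~\eqref{tomas}. By~\eqref{Er}, we also have
$\|E_\lambda-E_1\|_{r\to r'}\leq C$. The Riesz--Thorin theorem now gives the
claim, with $\delta$ defined by $1/q'=\delta+(1-\delta)/r$.
\end{proof}

\subsection{The Green function}
Let $B=-\Delta-1$, and let $P_+$ and $P_-$ be the Fourier projections onto
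$\{|\xi|>1\}$ and $\{|\xi|<1\}$. Define
\[
  K(t)=\begin{cases}e^{-tB}P_+,&t>0,\\ -e^{-tB}P_-,&t<0,\end{cases}
  \andand
  \mathcal Kf(t)=\int_\R K(t-s)f(s)\dd s .
\]
Each $K(t)$ is a self-adjoint contraction on $L^2$, so $\mathcal K$ maps
$L^1_tL^2_x$ boundedly to $L^\infty_tL^2_x$. For either sign of $t$, the
substitution $\rho=t(\lambda-1)$ in~\eqref{calculus} gives
\[
  \langle K(t)f,g\rangle
  =\frac1t\int_0^\infty e^{-\rho}\langle E_{1+\rho/t}f,g\rangle\dd\rho .
\]
Lemma~\ref{L1} thus implies
\begin{equation}\label{kernel}
  \|K(t)\|_{q'\to q}\leq\frac C{|t|}\andand
  \Bigl\|K(t)-\frac{E_1}t\Bigr\|_{q'\to q}\leq\frac C{|t|^{1+\delta}} .
\end{equation}

\begin{Lemma}[Mixed bounds for the Green function]\label{L2}
For $\varphi\in L^2(\R^n)$ and $f\in L^1(\R;L^2(\R^n))$,
\[
  \|K(\cdot)\varphi\|_X\leq C\|\varphi\|_{L^2},\qquad
  \|\mathcal Kf\|_X\leq C\|f\|_{L^1_tL^2_x},\andand
  \|\mathcal Kf\|_X\leq C\|f\|_{L^2_tL^{q'}_x}.
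\]
\end{Lemma}

\begin{proof}
The second bound follows from the first by Minkowski's inequality. In the third,
we may assume by density in $L^1_tL^2_x\cap L^2_tL^{q'}_x$ that $f$ is a test
function. Below, $f,g\in C_c^\infty(\R^{1+n})$.

\smallskip\noindent\textbf{Step 1: the bounds involving $L^2_x$.}
The product $K(t)K(s)$ equals $\sgn(t)K(t+s)$ if $ts>0$, and it vanishes if
$ts<0$. By~\eqref{kernel} and Hilbert's inequality
$\int_0^\infty\!\int_0^\infty\frac{F(s)F(t)}{s+t}\dd s\dd t
\leq\pi\int_0^\infty F^2$ (see~\cite[Chapter~IX]{HLP}), we get
\[
  \Bigl\|\int_\R K(s)f(s)\dd s\Bigr\|_{L^2}^2
  \leq C\iint_{\{ts>0\}}
  \frac{\|f(s)\|_{L^{q'}}\|f(t)\|_{L^{q'}}}{|s|+|t|}\dd s\dd t
  \leq C\|f\|_{L^2_tL^{q'}_x}^2 .
\]
The dual of this inequality is
$\|K(\cdot)\varphi\|_{L^2_tL^q_x}\leq C\|\varphi\|_{L^2}$, which proves the
first bound. Applying the inequality to $s\mapsto f(t-s)$ gives
$\|\mathcal Kf\|_{L^\infty_tL^2_x}\leq C\|f\|_{L^2_tL^{q'}_x}$.

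\smallskip\noindent\textbf{Step 2: the bound from $L^2_tL^{q'}_x$ to
$L^2_tL^q_x$.}
Put $h(t)=t^{-1}\mathbf 1_{\{|t|>1\}}$, and split the kernel as
\[
  K(t)=\mathbf 1_{\{|t|\leq1\}}K(t)+h(t)E_1
  +\mathbf 1_{\{|t|>1\}}\Bigl(K(t)-\frac{E_1}t\Bigr).
\]
Let $I_1$, $I_2$, and $I_3$ be the contributions of these terms to
$\iint\langle K(t-s)f(s),g(t)\rangle\dd s\dd t$. By duality, it suffices to
bound each $|I_j|$ by $C\|f\|_{L^2_tL^{q'}_x}\|g\|_{L^2_tL^{q'}_x}$.

The symbol $k(t,\xi)$ of $K(t)$ satisfies
\[
  \int_{-1}^1|k(t,\xi)|\dd t
  \leq\min\Bigl\{1,\frac1{\bigl||\xi|^2-1\bigr|}\Bigr\}\leq\frac2{|\xi|^2}.
\]
Young's inequality in time, applied for each $\xi$, then gives
\[
  |I_1|\leq C\int_{\R^n}\|\widehat f(\cdot,\xi)\|_{L^2_t}
  \|\widehat g(\cdot,\xi)\|_{L^2_t}\frac{\mathrm d\xi}{|\xi|^2}
  \leq C\|f\|_{L^2_t\dot H^{-1}_x}\|g\|_{L^2_t\dot H^{-1}_x},
\]
and we conclude by the dual Sobolev embedding $L^{q'}\subset\dot H^{-1}$.

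Next, the Fourier transform of $h$ is the bounded function
$-2i\sgn(\sigma)\int_{|\sigma|}^\infty\rho^{-1}\sin\rho\dd\rho$, so convolution
with $h$ is bounded on $L^2(\R)$. By~\eqref{density},
\[
  |I_2|=c_n\left|\int_{\Sph}\iint h(t-s)\widehat f(s,\omega)\,
  \overline{\widehat g(t,\omega)}\dd s\dd t\dd\omega\right|
  \leq C\|\widehat f\|_{L^2(\R\times\Sph)}\|\widehat g\|_{L^2(\R\times\Sph)},
\]
and we conclude by using~\eqref{tomas} with $r=q'$ at each time.

Finally, by~\eqref{kernel}, the norm of the third term from $L^{q'}$ to $L^q$
is integrable in~$t$. The bound for $I_3$ thus follows from Young's inequality.
\end{proof}

\subsection{The estimate with a linear weight}
\begin{Proposition}[Mixed estimate with boundary terms]\label{P1}
There is $C_0\geq1$, depending only on $n$, with the following property. Let
$\tau>0$ and $a<b$. If $w\in C([a,b];L^2)\cap L^2((a,b);H^1)$ satisfies
\[
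  (\partial_t-\Delta-\tau)w=f+g
\]
in distributions, with $f\in L^2_tL^{q'}_x$ and $g\in L^1_tL^2_x$, then
\begin{equation}\label{carleman}
  \|w\|_X\leq C_0\Bigl(\|w(a)\|_{L^2_x}+\|w(b)\|_{L^2_x}
  +\|f\|_{L^2_tL^{q'}_x}+\|g\|_{L^1_tL^2_x}\Bigr),
\end{equation}
where the time norms are taken over $(a,b)$.
\end{Proposition}

\begin{proof}
Replacing $w$ by $w(t/\tau,x/\sqrt\tau)$, and $f+g$ by
$\tau^{-1}(f+g)(t/\tau,x/\sqrt\tau)$, multiplies every norm
in~\eqref{carleman} by $\tau^{n/4}$. We may therefore take $\tau=1$.

Convolve the equation in $x$ with $\eta^{-n}\theta(x/\eta)$, where
$\widehat\theta\in C_c^\infty$ and $\widehat\theta(0)=1$. This increases the
right side of~\eqref{carleman} by at most the factor $\|\theta\|_{L^1}$, while
the left side is recovered as $\eta\to0$. Hence we may also assume that
$f\in L^2_tL^2_x$ and that $w$, $f$, and $g$ have spatial Fourier support in a
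fixed ball. The operator $B$ is bounded on such functions, so $w'+Bw=f+g$ is an
ordinary differential equation in $L^2$. Solving it for $P_+w$ forward from
$a$, and for $P_-w$ backward from $b$, we obtain
\[
  w(t)=K(t-a)w(a)-K(t-b)w(b)+\mathcal Kf(t)+\mathcal Kg(t),\qquad a<t<b,
\]
where $f$ and $g$ are extended by zero. Now apply Lemma~\ref{L2} to each term.
\end{proof}

\section{Proof of the lower bounds}\label{sec4}
\subsection{Splitting the potential}\label{sec41}
Fix $\epsilon\in(0,1)$ so small that $C_0\epsilon\leq1$ and
$\epsilon\|\varphi\|_{L^q}^2\leq\|\nabla\varphi\|_{L^2}^2$ for all
$\varphi\in H^1(\R^n)$. In the setting of either theorem, we can write
\begin{equation}\label{split}
  v=v_c+v_b,\qquad\text{with}\quad
  \|v_c\|_{L^\infty_tL^{n/2}_x}\leq\epsilon\andand
  \|v_b\|_{L^\infty_{t,x}}\leq R .
\end{equation}
For Theorem~\ref{T2}, take $v_c=v$ and $R=0$. For Theorem~\ref{T1}, take
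$v_c=0$ if $p=\infty$ or $M=0$. Otherwise, take
$v_c=v\mathbf 1_{\{|v|>R\}}$, for which
$\int|v_c|^{n/2}\dd x\leq R^{n/2-p}M^p=\epsilon^{n/2}$ at almost every time.

Let $w$ be a positive multiple of $e^{\tau t}u$, where $\tau>0$. Then
$(\partial_t-\Delta-\tau)w=v_cw+v_bw$, and H\"older's inequality gives
$\|v_cw\|_{L^2_tL^{q'}_x}\leq\epsilon\|w\|_{L^2_tL^q_x}$. The last norm is
finite by the Sobolev inequality, so this term can be absorbed when we apply
Proposition~\ref{P1} on $[t_1,t_3]$. We obtain
\begin{equation}\label{linear}
  \max_{t_1\leq t\leq t_3}\|w(t)\|_{L^2_x}
  \leq C_0\Bigl(\|w(t_1)\|_{L^2_x}+\|w(t_3)\|_{L^2_x}
  +R\int_{t_1}^{t_3}\|w(t)\|_{L^2_x}\dd t\Bigr).
\end{equation}

\subsection{The tangent weight}
\begin{proof}[Proof of Theorem~\ref{T1}]
We use only~\eqref{split}. Write $y(t)=\|u(t)\|_{L^2_x}$, and set
\[
  \phi(t)=\beta(t-t_1)+A(t-t_1)^2,\qquad A=4\pi C_0^2R^2,\qquad
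  \beta=\frac1{t_2-t_1}\Bigl(\log(4C_0)+\log_+\frac{y(t_1)}{y(t_2)}\Bigr).
\]
Let $m$ be the maximum of the continuous function $e^\phi y$ on $[t_1,t_3]$,
and let $t_*$ be a point where it is attained. Since
$\tau=\phi'(t_*)\geq\beta>0$, we may apply~\eqref{linear} to
\[
  w(t)=e^{\phi(t_*)+\tau(t-t_*)}u(t)=e^{-A(t-t_*)^2}e^{\phi(t)}u(t).
\]
We have $\|w(t_*)\|_{L^2_x}=m$ and
$\|w(t)\|_{L^2_x}\leq me^{-A(t-t_*)^2}$. If $R>0$, then
\[
  C_0R\int_{t_1}^{t_3}\|w(t)\|_{L^2_x}\dd t
  \leq C_0Rm\sqrt{\frac\pi A}=\frac m2,
\]
while for $R=0$ this term is absent. The choice of $\beta$ also gives
\[
  C_0\|w(t_1)\|_{L^2_x}\leq C_0y(t_1)
  \leq\frac14e^{\phi(t_2)}y(t_2)\leq\frac m4 .
\]
Thus~\eqref{linear} yields $m/4\leq C_0\|w(t_3)\|_{L^2_x}$, and hence
\[
  e^{\phi(t_2)}y(t_2)\leq m\leq4C_0e^{\phi(t_3)}y(t_3).
\]
In particular, $y(t_3)>0$. As
$\phi(t_3)-\phi(t_2)\leq\beta(t_3-t_2)+A(t_3-t_1)^2$, taking logarithms gives
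\begin{equation}\label{final}
  \log\frac{y(t_2)}{y(t_3)}\leq4\pi C_0^2R^2(t_3-t_1)^2
  +\frac{t_3-t_1}{t_2-t_1}\log(4C_0)
  +\frac{t_3-t_2}{t_2-t_1}\log_+\frac{y(t_1)}{y(t_2)},
\end{equation}
which implies the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The inequality~\eqref{final} holds with $R=0$, so we only need to check that
$y(t_2)\leq y(t_1)$. Since $vu\in L^2_tL^{q'}_x\subset L^2_tH^{-1}_x$, the
energy identity is valid, and by the choice of $\epsilon$,
\[
  \frac12\frac{\mathrm d}{\mathrm dt}\|u\|_{L^2_x}^2
  \leq-\|\nabla u\|_{L^2_x}^2+\epsilon\|u\|_{L^q_x}^2\leq0 .\qedhere
\]
\end{proof}

\section{Sharpness for bounded potentials}\label{sec5}
For $n=3$, the following statement is~\cite[Theorem~5.1]{KX}.

\begin{Theorem}[Gaussian decay is attained]\label{T3}
For every $n\geq3$, there are a nonzero complex potential
$v\in L^\infty((0,\infty)\times\R^n)$ and a global energy solution $u$
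of~\eqref{heat}, with $T_0=0$, such that
\[
  0<\|u(t)\|_{L^2_x}\leq Ce^{-t^2/2},\qquad t\geq0 .
\]
\end{Theorem}

\begin{proof}
In the first three steps, $x\in\R$ and $j\leq t\leq j+1$, where $j\geq0$ is an
integer. No constant depends on~$j$.

\smallskip\noindent\textbf{Step 1: the profile.}
Let $k_j=(-1)^j\sqrt j$, and set
\[
  s=t-j,\qquad \nu=k_{j+1}-k_j,\qquad z=e^{-i\nu x},\andand
  W=(1-s)e^{ik_jx}+se^{ik_{j+1}x}.
\]
Since $|\nu|=\sqrt j+\sqrt{j+1}$, we have
$\max\{1,|k_j|\}\leq|\nu|\leq2\sqrt{1+t}$. Differentiation gives
\begin{equation}\label{Wid}
  W_t-W_{xx}-tW=(1+s-s^2)(1-z)e^{ik_{j+1}x}\andand
  W_x=ik_jW+is\nu e^{ik_{j+1}x}.
\end{equation}
The triangle inequality gives $|W|\geq|1-2s|$. Together with the identity
$2e^{-ik_{j+1}x}W=(1+z)+(1-2s)(z-1)$, this shows that
\begin{equation}\label{Wlow}
  |1-2s|+|1+z|\leq5|W| .
\end{equation}

\smallskip\noindent\textbf{Step 2: the envelope.}
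Define
\[
  \ell=-\log(1+t+x^2),\qquad \gamma=\nu\ell_x+\frac{5i}2,\andand
  \psi=\ell+4s(1-s)\,\frac{\sin(\nu x)}{\nu^2}\,\gamma .
\]
Every derivative of $\ell$ of positive order is bounded, and
$|\ell_x|\leq(1+t)^{-1/2}$. Thus $\gamma$ is bounded, its derivatives are
$O(|\nu|)$, and
\begin{equation}\label{psi1}
  |\psi-\ell|+|\psi_t|+|\nu\psi_x|+|\psi_{xx}|\leq C .
\end{equation}
Using $1=(1-2s)^2+4s(1-s)$, we compute
\[
  \nu\psi_x+\frac{5i}2=(1-2s)^2\gamma
  +4s(1-s)\Bigl((1+\cos(\nu x))\gamma+\sin(\nu x)\ell_{xx}\Bigr).
\]
Both $|1+\cos(\nu x)|$ and $|\sin(\nu x)|$ are at most $|1+z|$, so~\eqref{Wlow}
implies
\begin{equation}\label{psi2}
  \Bigl|\nu\psi_x+\frac{5i}2\Bigr|\leq C|W| .
\end{equation}

\smallskip\noindent\textbf{Step 3: the potential.}
Let $U=e^{\psi-t^2/2}W$. By~\eqref{Wid},
\[
  e^{t^2/2-\psi}(U_t-U_{xx})
  =(\psi_t-\psi_{xx}-\psi_x^2-2ik_j\psi_x)W+e^{ik_{j+1}x}D,
\]
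where
\begin{align*}
  D&=(1+s-s^2)(1-z)-2is\nu\psi_x\\
   &=(2+s)(1-2s)-(1+s-s^2)(1+z)-2is\Bigl(\nu\psi_x+\frac{5i}2\Bigr).
\end{align*}
The coefficient of $W$ is bounded by~\eqref{psi1}, and $|D|\leq C|W|$
by~\eqref{Wlow} and~\eqref{psi2}. Therefore, $|U_t-U_{xx}|\leq C|U|$ on each
strip $j<t<j+1$.

\smallskip\noindent\textbf{Step 4: the solution on $\R^n$.}
At an integer time $t=j$, the formulas on both sides give $W=e^{ik_jx}$ and
$\psi=\ell$. Hence $U$ is continuous on $[0,\infty)\times\R$, and its
distributional derivatives $U_t$ and $U_{xx}$ are the piecewise ones. Let
$V=(U_t-U_{xx})/U$ where $U\neq0$, and $V=0$ elsewhere. Then $V$ is bounded and
$U_t-U_{xx}=VU$. Moreover,
\[
  |U|\leq\frac{Ce^{-t^2/2}}{1+x^2}\andand
  |U_x|\leq\frac{C\sqrt{1+t}\,e^{-t^2/2}}{1+x^2},
\]
so $U$ is in the energy class by dominated convergence. Also, $U(t,\cdot)$ is
not identically zero for any~$t$. For $x=(x_1,x')\in\R\times\R^{n-1}$, put
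\[
  u(t,x)=U(t,x_1)\,(1+t)^{-\frac{n-1}2}e^{-\frac{|x'|^2}{4(1+t)}}
  \andand v(t,x)=V(t,x_1).
\]
The factor multiplying $U$ solves the free heat equation on $\R^{n-1}$ and has
bounded $H^1$-norm. Thus $u$ is a global energy solution with the stated decay.
Finally, $v\neq0$, since otherwise Corollary~\ref{C1} would give an exponential
lower bound.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AN} S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness
theorems for solutions of differential equations in a Hilbert space}, Comm. Pure
Appl. Math. \textbf{20} (1967), 207--229.

\bibitem{CL} P.~J.~Cohen and M.~Lees, \emph{Asymptotic decay of solutions of
differential inequalities}, Pacific J. Math. \textbf{11} (1961), 1235--1249.

\bibitem{Coppel} W.~A.~Coppel, \emph{Dichotomies in Stability Theory}, Lecture
Notes in Math. \textbf{629}, Springer, 1978.

\bibitem{CM} J.-C.~Cuenin and K.~Merz, \emph{Weak coupling limit for
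Schr\"odinger-type operators with degenerate kinetic energy for a large class of
potentials}, Lett. Math. Phys. \textbf{111} (2021); arXiv:2006.07110.

\bibitem{EV} L.~Escauriaza and L.~Vega, \emph{Carleman inequalities and the heat
operator II}, Indiana Univ. Math. J. \textbf{50} (2001), 1149--1169.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood, and G.~P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{KRS} C.~E.~Kenig, A.~Ruiz, and C.~D.~Sogge, \emph{Uniform Sobolev
inequalities and unique continuation for second order constant coefficient
differential operators}, Duke Math. J. \textbf{55} (1987), 329--347.

\bibitem{KT} H.~Koch and D.~Tataru, \emph{Carleman estimates and unique
continuation for second order parabolic equations with nonsmooth coefficients},
Comm. Partial Differential Equations \textbf{34} (2009), 305--366.

\bibitem{K} I.~Kukavica, \emph{Backward uniqueness for solutions of linear
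parabolic equations}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1755--1760.

\bibitem{KX} I.~Kukavica and Q.~Xu, \emph{Quantitative decay for linear
parabolic equations}, arXiv:2609.30630 (2026).

\bibitem{KX2} I.~Kukavica and Q.~Xu, \emph{Quantitative parabolic decay with
bounded drift}, arXiv:2610.02685 (2026).

\bibitem{Lax} P.~D.~Lax, \emph{A stability theorem for solutions of abstract
differential equations, and its application to the study of the local behavior
of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956),
747--766.

\bibitem{Meshkov} V.~Z.~Meshkov, \emph{On the possible rate of decay at infinity
of solutions of second order partial differential equations}, Math. USSR-Sb.
\textbf{72} (1992), 343--361.

\bibitem{Tomas} P.~A.~Tomas, \emph{A restriction theorem for the Fourier
transform}, Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\bibitem{Wolff} T.~H.~Wolff, \emph{A property of measures in $\R^N$ and an
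application to unique continuation}, Geom. Funct. Anal. \textbf{2} (1992),
225--284.
\end{thebibliography}

\end{document}
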